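\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bW}{\mathbb W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\bD}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\full}{\Pi(\cdot\mid\bD_N)}

\title{Nonparametric online Bernstein--von Mises theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bayesian online learning, each mini-batch is combined with the current approximate posterior, and the result is projected back onto a tractable family. Existing Bernstein--von Mises theorems for this recursion are parametric. We prove a nonparametric one for Gaussian variational updates in exponential family regression, which includes Gaussian process classification. Let the prior be a Mat\'ern process of smoothness $\alpha$ on the $d$-dimensional torus, and let the truth be at least as smooth. After a first batch whose size does not depend on the sample size $N$, the data may be processed in batches of any size, including one. For every $\alpha>0$, the online posterior contracts in supremum norm at rate $N^{-\alpha/(2\alpha+d)}\sqrt{\log N}$, and it can be coupled with the full posterior to within the square of this rate. Their total variation distance is $O(N^{(d-2\alpha)/(4\alpha+2d)}\log N)$, which vanishes for $\alpha>d/2$. For smoother truths we also compute the leading term of the accumulated error. When the log-likelihood is not quadratic, it shows that the total variation rate is sharp up to the logarithm, and that the two posteriors become mutually singular for $\alpha<d/2$. In classification with $\alpha>d/2$ and class probabilities in $[0.05,0.95]$, the first batch is not needed.
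\end{abstract}

\section{Introduction}

Online learning methods process each observation once and keep only a summary of the past. A natural Bayesian summary is a Gaussian distribution, which is updated by Bayes' formula and then replaced by a nearby Gaussian distribution. Every replacement makes an error that is never revisited. The basic question is whether these errors add up to a visible departure from the posterior based on all the data.

\citet{LCC} gave a rigorous answer for variational projections in regular models with $p$ parameters. Their online Bernstein--von Mises (BvM) theorem states that the two posteriors are close in total variation if every mini-batch has size $n\gg p^3$, apart from logarithmic requirements. They conjectured that the theorem fails for $n=1$, and pointed to more complex models as a further goal. \citet{LCKC} later treated $n=1$ in finite dimension, using a different update and a warm start.

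The same recursion has long been used with Gaussian process priors \citep{CO,BNT}, where neither theorem applies. The effective dimension now grows like a power of the sample size, so any fixed batch size eventually falls far below it. Moreover, early observations are approximated at a much coarser resolution than that of the final posterior.

This paper develops the theory for that setting. We observe responses from an exponential family whose natural parameter is an unknown function $f_0$, and we analyze exactly the recursion of \citet{LCC}. For a periodic Mat\'ern prior of smoothness $\alpha$ in dimension $d$, the posterior variance at a point is of order
\[
v_N=N^{-2\alpha/(2\alpha+d)}.
\]
Our main finding is that \emph{the accumulated error is of order $v_N$}. Suppose that $f_0$ is at least as smooth as the prior and that the first batch exceeds a fixed size. The later batch sizes are arbitrary.

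First, for every $\alpha>0$, the online and full posteriors can be coupled to within $O(v_N\log N)$ in supremum norm. This is negligible compared with their spread $\sqrt{v_N}$, so they produce the same credible bands. Second, their total variation distance is $O(\sqrt N v_N\log N)$, which tends to zero for $\alpha>d/2$ (Theorem~\ref{thm:main}). Third, for small batches and smoother $f_0$, we identify the leading term of the error (Theorem~\ref{thm:exact}). It shows that the threshold $d/2$ is sharp, and that below the threshold a single linear functional separates the two posteriors.

Two further results complement these. Theorem~\ref{thm:general} is a deterministic bound for an arbitrary Gaussian prior and an arbitrary design. Theorem~\ref{thm:cold} removes the first batch in classification with a moderate signal, so that the online BvM theorem holds with batches of size one from the start.

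Section~\ref{sec:prelim} gives the setup and Section~\ref{sec:overview} outlines the argument. Sections~\ref{sec:vb}--\ref{sec:full} study the variational recursion, a conjugate reference posterior and the full posterior, in that order. The main results are in Section~\ref{sec:main}, and Section~\ref{sec:discussion} discusses their limits. Proofs are given in the Appendix.

\subsection{Related works}

\subsubsection{Frequentist methods}
Averaged stochastic gradient descent is efficient in parametric models \citep{PJ}, and its kernel version attains optimal $L^2$ rates in least squares regression \citep{DB}. Second-order recursions were analyzed by \citet{HAK} and \citet{dVW}. These works concern point estimation and prediction. The proof of Theorem~\ref{thm:cold} borrows the quadratic potential and the log-determinant bound of the last two.

\subsubsection{Bayesian methods}
Sequential Gaussian projections go back at least to \citet{Opper}, and variational versions were developed by \citet{Broderick} and \citet{LBB}. The closest theoretical results are the two parametric theorems cited above. \citet{Ohn} bounds the predictive regret of approximate online posteriors, including sparse Gaussian process regression with Gaussian noise. With Gaussian noise our recursion is exact. The errors studied here come from non-conjugacy.

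For batch posteriors, contraction rates under Gaussian priors are due to \citet{VZ}. Gaussian approximations in total variation were obtained by \citet{SC} and \citet{SP}, and the accuracy of a single variational projection was studied by \citet{KR}. \citet{YBP} analyzed conjugate Gaussian process regression in supremum norm through equivalent kernels, an idea of \citet{Silverman} that we also use. To our knowledge, no earlier result compares a recursively projected, non-conjugate nonparametric posterior with the full posterior.

\subsection{Notations}
We write $K(P;Q)$ for the Kullback--Leibler divergence and $d_V$ for the total variation distance. For laws of continuous functions, $d_\infty(P,Q)$ is the infimum of those $\delta$ for which some coupling satisfies $\Pr(\|f-f'\|_\infty>\delta)\le\delta$. This is the Prokhorov metric of the supremum norm, and $d_\infty\le d_V$. For a random function $U$, let
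\[
[U]_N=\big(\E\|U\|_\infty^{q}\big)^{1/q},\qquad q=4\vee\log N .
\]
We set $\langle\zeta,f\rangle=\int\zeta f\,dx$. Powers of sequences are taken entrywise, and $\one$ is the sequence of ones. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, do not depend on the sample size, the batch sizes or the cutoff $J$ introduced below.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup for online learning}
Let $\cX$ be a compact metric space and let $\bD_N=(X_i,Y_i)_{i\le N}$ with $X_i\in\cX$. Given the covariates, the responses are independent, and $Y_i$ has density $\exp\{yf_0(X_i)-b(f_0(X_i))\}$ with respect to a fixed measure.

\begin{itemize}
\item[(\textbf{A0})] The function $b$ is finite on $\R$, $b''>0$, and $|b^{(k)}(u)|\le Ce^{C|u|}$ for $0\le k\le4$. The function $f_0$ is continuous. The prior $\Pi_0$ is a centered Gaussian measure on $C(\cX)$ with covariance kernel $k(\cdot,\cdot)$.
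\end{itemize}
We assume (\textbf{A0}) throughout. It covers logistic and Poisson regression.

A \emph{schedule} is a sequence $0=N_0<N_1<N_2<\cdots$. We call $N_1,N_2,\dots$ the update times and put $n_t=N_t-N_{t-1}$. Observation $i$ is absorbed at time $N(i)=\min\{N_t:N_t\ge i\}$. The online posteriors, indexed by sample size, are defined by
\begin{equation}\label{eq:rec}
\begin{aligned}
\widetilde\Pi_{N_t}(df)&\propto\exp\Big\{\sum_{N_{t-1}<i\le N_t}\big[Y_if(X_i)-b(f(X_i))\big]\Big\}\,\Pi_{N_{t-1}}(df),\\
\Pi_{N_t}&=\operatorname*{argmin}_{Q\text{ Gaussian}}K(Q;\widetilde\Pi_{N_t}).
\end{aligned}
\end{equation}
The mean and variance functions of $\Pi_N$ are $\mu_N$ and $\sigma_N^2(\cdot)$. The full posterior is $\full$, and its mean is $\bar f_N$.

\subsection{Definitions}
Put
\[
u_i=f(X_i)-f_0(X_i),\quad \varepsilon_i=Y_i-b'(f_0(X_i)),\quad w_i=b''(f_0(X_i)),\quad b_i'''=b'''(f_0(X_i)).
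\]
Expanding the log-likelihood to second order at $f_0$ gives the \emph{reference posterior}
\[
\Gamma_N(df)\propto\exp\Big\{\sum_{i\le N}\big(\varepsilon_iu_i-\tfrac12w_iu_i^2\big)\Big\}\,\Pi_0(df).
\]
It is the posterior of a conjugate regression with noise variances $1/w_i$, and it is used only in the analysis. Let $\mu_N^\circ$ and $G_N$ be its mean and covariance kernel, and let $Z_N$ be a centered Gaussian process with covariance $G_N$. A number $a\ge1/N$ is an \emph{accuracy at $N$} if
\[
\|\mu_N^\circ-f_0\|_\infty\le a\quad\text{and}\quad[Z_N]_N\le a .
\]
In that case $|G_N|\le a^2$. For a nonnegative sequence $c=(c_i)$, define
\[
A_N(c)=\sup_x\sum_{i\le N}|G_N(x,X_i)|c_i,\qquad
B_N(c)=\sup_{|z_i|\le c_i}\Big(\sum_{i,l\le N}z_iz_lG_N(X_i,X_l)\Big)^{1/2}.
\]
Both are monotone, homogeneous and subadditive. For any accuracy $a$,
\begin{equation}\label{eq:AB}
A_N(c)\le aB_N(c),\qquad B_N(c)^2\le\sum_{i\le N}c_i^2/w_i,\qquad B_N(c)^2\le A_N(c)\sum_{i\le N}c_i .
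\end{equation}
The first inequality is Cauchy--Schwarz. The second holds because $(G_N(X_i,X_l))_{i,l}\preceq\operatorname{diag}(1/w_i)$, and the third follows from the definitions.

\subsection{Smoothness condition}
Fix a smooth even function $\chi:\R^d\to[0,1]$ that equals one on the unit ball and vanishes outside the ball of radius two. Let $\alpha>0$ and $\nu=2\alpha+d$.

\begin{itemize}
\item[(\textbf{M})] The space is $\cX=\R^d/\mathbb Z^d$. The $X_i$ are i.i.d.\ with a continuous positive density $p_X$. The truth belongs to the H\"older class $C^\beta$ for some $0<\beta<\nu$. For some $J\in[1,\infty]$,
\[
k(x,x')=\sum_{j\in\mathbb Z^d}\lambda_je^{2\pi\mathrm i\,j\cdot(x-x')},\qquad\lambda_j=\chi(j/J)\,(1+|j|^2)^{-\nu/2}.
\]
\end{itemize}
A truth smoother than $\nu$ satisfies (\textbf{M}) for every $\beta<\nu$. The choice $J=\infty$ gives the periodic Mat\'ern prior. Our results hold for all $N\le J^\nu$, so for a horizon $N$ one may also take $J=N^{1/\nu}$. The recursion then stores $O(N^{2d/\nu})$ numbers and no past data. Under (\textbf{M}) we write
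\[
W=p_X\,b''(f_0),\quad h_N=N^{-1/\nu},\quad v_N=N^{-2\alpha/\nu},\quad\gamma=\frac{\alpha\wedge\beta}{\nu},\quad a_N=C_0N^{-\gamma}\sqrt{\log N},
\]
where $C_0\ge1$ is fixed in Proposition~\ref{prop:ref}. Note that $\gamma<1/2$ and $v_N\log N\le a_N^2$.

\section{High-level overview of the online BvM theorem}\label{sec:overview}

\subsection{Proof framework}
We call a probability measure $P$ a \emph{tilt} of $\Gamma_N$ if
\begin{equation}\label{eq:tilt}
P(df)\propto\exp\Big\{-\sum_{i\le N}\psi_i(u_i)\Big\}\,\Gamma_N(df).
\end{equation}
Both posteriors are tilts. For the full posterior, $\psi_i$ is a third-order Taylor remainder. For the online posterior, $\psi_i$ is a quadratic function fixed at time $N(i)$.

If the online posterior had error $a_i$ at that time, then $\psi_i$ has slope $O(a_i^2)$ and curvature $O(a_i)$. The kernel $G_N$ acts as a local average in which no part of the stream receives more than its share of the weight. The mean is therefore displaced by about $N^{-1}\sum_{i\le N}a_i^2\asymp a_N^2$. This is much less than $a_N$, so the next observation is absorbed with the required accuracy. We turn this loop into an induction that holds for fixed data and for all schedules at once.

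\subsection{Example: Gaussian process classification}
Let $b(u)=\log(1+e^u)$, $d=1$ and $f_0\ne0$ be smooth. After the first batch, process the observations one at a time. For $\alpha=3/2$, the total variation distance to the full posterior is of order $N^{-1/4}$, up to a logarithm. For $\alpha=1/3$ it tends to one, although the credible bands still agree.

\section{Variational approximation}\label{sec:vb}

For a Gaussian measure $Q$, let $e_i=\E_Qu_i$, $\sigma_i^2=\operatorname{Var}_Qu_i$ and $b_{k,i}=\E_Qb^{(k)}(f(X_i))$. Define
\[
r_{1,i}=b'(f_0(X_i))-b_{1,i}+b_{2,i}e_i,\qquad r_{2,i}=b_{2,i}-w_i .
\]
These depend on $Q$ only through $(e_i,\sigma_i^2)$. Let $\eta_i^2=e_i^2+\sigma_i^2$. For $\eta_i\le1$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
r_{1,i}=\tfrac12b_i'''(e_i^2-\sigma_i^2)+O(\eta_i^3),\qquad r_{2,i}=b_i'''e_i+O(\eta_i^2).
\end{equation}
In particular, $|r_{1,i}|\le C_b\eta_i^2$ and $|r_{2,i}|\le C_b\eta_i$ for a constant $C_b$. Unless another $Q$ is specified, these quantities refer to $Q=\Pi_{N(i)}$. The stationarity equations below are those of \citet{OA} and \citet{LBB}.

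\begin{lemma}\label{lem:site}
The minimizer in \eqref{eq:rec} exists. It is the only Gaussian measure $Q$ satisfying
\begin{equation}\label{eq:site}
Q(df)\propto\exp\Big\{\sum_{N_{t-1}<i\le N_t}\big[(Y_i-b_{1,i})(u_i-e_i)-\tfrac12b_{2,i}(u_i-e_i)^2\big]\Big\}\,\Pi_{N_{t-1}}(df),
\end{equation}
where $e_i$, $b_{1,i}$ and $b_{2,i}$ are computed under $Q$. Consequently, $\Pi_N$ is the tilt \eqref{eq:tilt} with $\psi_i(u)=-r_{1,i}u+\frac12r_{2,i}u^2$.
\end{lemma}

The next lemma controls any tilt of small curvature. Its bounds do not involve a dimension.

\begin{lemma}\label{lem:tilt}
Let $a$ be an accuracy at $N$. Let $P$ be a tilt with $\psi_i\in C^2(\R)$, $|\psi_i'(0)|\le\rho_i$ and $\|\psi_i''\|_\infty\le\kappa_i$. Suppose that $\bar\kappa:=A_N(\kappa)\le1/2$. For $f\sim P$, put $M=[f-f_0]_N$.
\begin{enumerate}
\item[(i)] There is a coupling $f=\E_Pf+Z_N+R$ such that $\E\varphi(R)\le\E\varphi(2\bar\kappa Z_N)$ for every continuous convex $\varphi\ge0$ on $C(\cX)$.
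\item[(ii)] $\E_Pf-\mu_N^\circ=-\sum_{i\le N}G_N(\cdot,X_i)\,\E_P\psi_i'(u_i)$.
\item[(iii)] $M\le6a+2A_N(\rho)$, and $[f-\mu_N^\circ-Z_N]_N\le A_N(\rho)+\bar\kappa(M+2a)$.
\item[(iv)] $K(P;\Gamma_N)^{1/2}\le B_N(\rho)+MB_N(\kappa)$.
\end{enumerate}
\end{lemma}

The coefficients of the online tilt are produced by the recursion itself. The following proposition keeps them below a prescribed envelope $s$.

\begin{proposition}\label{prop:stab}
Let $N_*$ be zero or an update time, let $N^*>N_*$, and let $s=(s_i)$ be nonnegative. Suppose that $|r_{1,i}|\le C_bs_i^2$ and $|r_{2,i}|\le C_bs_i$ for $i\le N_*$. Suppose also that each update time $N\in(N_*,N^*]$ has an accuracy $a_N$ with
\begin{equation}\label{eq:stab}
C_bA_N(s)\le\tfrac12,\qquad6a_N+2C_bA_N(s^2)\le s_i\le1\quad\text{whenever }N(i)=N .
\end{equation}
Then, for each such $N$, we have $\eta_i\le s_i$ for $N_*<i\le N$. Moreover, Lemma~\ref{lem:tilt} applies to $\Pi_N$ with $\rho=C_bs^2$ and $\kappa=C_bs$, and $M\le s_N$.
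\end{proposition}

\section{Analysis of the reference posterior}\label{sec:ref}

Under (\textbf{M}), we compare $G_N$ near $x$ with the stationary kernel
\[
g_{N,x}(z)=\sum_j\frac{\lambda_j}{1+NW(x)\lambda_j}\,e^{2\pi\mathrm i\,j\cdot z}.
\]

\begin{proposition}\label{prop:ref}
Suppose that (\textbf{M}) holds. There are constants $C_0,n_0$ and, for each $n\ge n_0$, events $\cE_n\subset\cD_n$ with $\Pr(\cE_n)\ge1-Cn^{-2}$, where $\cD_n$ depends only on the covariates. For all $n\le N\le J^\nu$, statement (i) holds on $\cE_n$ and statements (ii)--(iv) hold on $\cD_n$.
\begin{enumerate}
\item[(i)] The number $a_N$ is an accuracy at $N$.
\item[(ii)] For every nonincreasing $c\ge0$, \ $A_N(c)\lesssim N^{-1}\sum_{i\le N}c_i+c_1v_N\log N$.
\item[(iii)] $G_N(x,y)=g_{N,x}(x-y)+o(v_N)$ and $G_N(x,x)\asymp v_N$. For continuous $\zeta$, \ $N\langle G_N(x,\cdot),\zeta\rangle=\zeta(x)/W(x)+o(1)$.
\item[(iv)] $\mu_N^\circ(x)-f_0(x)=\sum_{i\le N}G_N(x,X_i)\varepsilon_i+O(h_N^\beta)$.
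\end{enumerate}
The error terms are uniform in $x$, $y$, $J$ and the event.
\end{proposition}

Statement (ii) is the one specific to online learning. It limits the influence of the poorly approximated early observations.

\section{Bernstein--von Mises theorem for full posterior}\label{sec:full}

The Taylor remainders of the full posterior have small curvature only near zero. We modify them outside a supremum-norm ball and show that the modification is harmless. Log-concave surrogates of this kind were used by \citet{NW}.

\begin{proposition}\label{prop:full}
Let $a$ be an accuracy at $N$ with $a(1+A_N(\one))\le c_0$, where $c_0>0$ is a small constant. There is a tilt $P_N$ to which Lemma~\ref{lem:tilt} applies with $\rho=0$ and $\kappa=Ca\one$, such that
\[
d_V\big(P_N,\full\big)\lesssim N^{-4},\qquad\|\E_{P_N}f-\bar f_N\|_\infty\lesssim N^{-2},
\]
and whose functions $\psi_i$ satisfy $\E_{P_N}\psi_i'(u_i)=\frac12b_i'''\,\E_{P_N}u_i^2+O(a^3)$.
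\end{proposition}

\section{Online Bernstein--von Mises theorem}\label{sec:main}

\subsection{Upper bounds}
Our first theorem needs no assumption on the kernel, the covariates or their order.

\begin{theorem}[Arbitrary Gaussian priors]\label{thm:general}
Let $a_{N_1}\ge\cdots\ge a_{N_T}$ be any accuracies at the first $T$ update times, and put $S^2=\sum_{t\le T}n_ta_{N_t}^4$. If $S\le c$, then
\[
d_V\big(\Pi_N,\full\big)\le CS\qquad\text{for all }N\in\{N_1,\dots,N_T\}.
\]
The constants $c,C>0$ depend only on $b$, $\|f_0\|_\infty$ and $\sup_xk(x,x)$.
\end{theorem}

Thus the online BvM theorem holds after a large first batch whenever conjugate regression has accuracy $N^{-\gamma}$ with $\gamma>1/4$. In a $p$-dimensional model with accuracy $(p\log N/N)^{1/2}$ and batches of size $n$, the bound is of order $p\log n/\sqrt n$. This is the dependence on $p$ that \citet{LCC} expected in place of their $p^{3/2}$.

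For Mat\'ern priors we obtain bounds that tend to zero with the first batch held fixed, and that remain informative at every smoothness level.

\begin{theorem}[Nonparametric online BvM theorem]\label{thm:main}
Suppose that (\textbf{M}) holds and that $n$ exceeds a constant. With probability at least $1-Cn^{-2}$, the following holds simultaneously for all schedules with $N_1\ge n$ and all update times $N\le J^\nu$. For $f\sim\Pi_N$,
\begin{equation}\label{eq:main}
[f-f_0]_N\le Ca_N,\qquad d_\infty\big(\Pi_N,\full\big)\le Ca_N^2,\qquad d_V\big(\Pi_N,\full\big)\le C\sqrt N\,a_N^2 .
\end{equation}
\end{theorem}

For $\beta=\alpha$, the first bound is the minimax rate up to a logarithmic factor. The last bound vanishes when $\alpha\wedge\beta>(2\alpha+d)/4$, which for $\beta\ge\alpha$ means $\alpha>d/2$. Because the event does not depend on the schedule, the batch sizes may be chosen from the data.

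Limit statements use the following convention.
\begin{itemize}
\item[(\textbf{S})] As $N\to\infty$, the cutoff and the nonrandom schedule may vary with $N$. The size $N$ is an update time, $J^\nu\ge N$, and $N_1\to\infty$ at any rate.
\end{itemize}

\begin{corollary}\label{cor:uq}
Suppose that (\textbf{M}) and (\textbf{S}) hold, and fix $\delta\in(0,1)$.
\begin{enumerate}
\item[(i)] Let $\beta\ge\alpha$, and choose $z_N$ so that the band $\{f:|f-\mu_N|\le z_N\sigma_N\text{ on }\cX\}$ has $\Pi_N$-mass $1-\delta$. Its mass under $\full$ tends to $1-\delta$ in probability.
\item[(ii)] Let $\beta>\alpha$. For each $x$, the central $(1-\delta)$-credible interval of $\Pi_N$ for $f(x)$ has asymptotic frequentist coverage at least $1-\delta$.
\item[(iii)] Let $\alpha>d/2$, $\beta>\alpha+d/2$ and $\zeta\in C(\cX)$, and put $V=\int\zeta^2/W$. Then $\sqrt N\langle\zeta,\mu_N-f_0\rangle\to\cN(0,V)$ in law, and $N\operatorname{Var}_{\Pi_N}\langle\zeta,f\rangle\to V$ in probability.
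\end{enumerate}
\end{corollary}

The variance $V$ in (iii) is the semiparametric information bound.

\subsection{Exact accumulated error}
Define
\[
H(z)=\frac1{(1+z)^2}\int_0^z\Big(\frac{z-y}{1+y}\Big)^2dy=1-\frac1{(1+z)^2}-\frac{2\log(1+z)}{1+z}.
\]
This function is positive for $z>0$, is at most $1\wedge z^3$, and tends to one at infinity. Hence $N^{-1}\sum_jH(NW(x)\lambda_j)\asymp v_N$ for $N\le J^\nu$.

\begin{theorem}[Accumulated error and sharp threshold]\label{thm:exact}
Suppose that (\textbf{M}) and (\textbf{S}) hold with $\beta>\alpha$, and that the largest batch up to time $N$ has size $o(N)$. For every continuous $\zeta$,
\begin{equation}\label{eq:exact}
\langle\zeta,\mu_N-\bar f_N\rangle=-\frac1{2N}\int\frac{\zeta(x)\,b'''(f_0(x))}{b''(f_0(x))\,W(x)}\sum_jH\big(NW(x)\lambda_j\big)\,dx+o_P(v_N).
\end{equation}
If $b'''(f_0)$ is not identically zero, then with probability tending to one
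\[
d_V\big(\Pi_N,\full\big)\ge c\,\big(1\wedge\sqrt N\,v_N\big).
\]
If in addition $\alpha<d/2$, the distance tends to one in probability. Both conclusions already hold for the marginal laws of $\langle b'''(f_0),f\rangle$.
\end{theorem}

The condition on $b'''$ always holds in Poisson regression, and it holds in logistic regression unless $f_0=0$. In these cases Theorems~\ref{thm:main} and~\ref{thm:exact} show that total variation merging occurs \emph{if and only if} $\alpha>d/2$.

The term in \eqref{eq:exact} is caused by accumulation. If all the data form one batch, the proof gives $\|\mu_N-\bar f_N\|_\infty=O_P(a_N^3)$, which is $o(N^{-1/2})$ for $\alpha>d/4$. So for $d/4<\alpha<d/2$, a single variational projection reproduces the posterior of every functional $\langle\zeta,f\rangle$, whereas the sequential one does not.

\subsection{Removing the first batch}

\begin{theorem}[Batches of size one from the start]\label{thm:cold}
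Suppose that (\textbf{M}) holds with $\gamma>1/4$ and $b(u)=\log(1+e^u)$, and that $0.05\le b'(f_0)\le0.95$. Let $N_t=t$ for all $t$. For every $\delta>0$ there are constants $n$ and $C$ such that, with probability at least $1-\delta$, the bounds \eqref{eq:main} hold for all $n<N\le J^\nu$.
\end{theorem}

The proof uses (\textbf{M}) only through Proposition~\ref{prop:ref}(i)--(ii) and the bounds \eqref{eq:two}. Consider instead a linear predictor of fixed dimension with a nondegenerate Gaussian prior and bounded i.i.d.\ covariates whose second moment matrix is nonsingular. These inputs then hold for any $\gamma\in(1/4,1/2)$, because $G_N=O(1/N)$, $f_0$ lies in the reproducing kernel Hilbert space, and the log-determinant is $O(\log n)$. So with exact projections and class probabilities in $[0.05,0.95]$, the failure conjectured by \citet{LCC} does not occur in that case either.

\section{Discussion}\label{sec:discussion}

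Sequential Gaussian projection costs an error of the order of the posterior variance. This is invisible at the nonparametric scale for every smoothness level. It is invisible at the scale $N^{-1/2}$, and in total variation, precisely above $\alpha=d/2$.

Several questions remain open. The sharp results are proved for periodic Mat\'ern priors of fixed smoothness, and we have not treated boundaries or online selection of hyperparameters. The upper and lower bounds in total variation differ by a factor $\log N$. Finally, we do not know whether the first batch can be removed for strong signals or for $\alpha\le d/2$.

\appendix

\section{Proofs for Section \ref{sec:vb}}

Given finitely many design points, a Gaussian process can be written as
\begin{equation}\label{eq:dec}
f=\mu+\Phi(\cdot)^\top\theta+Z^\perp,\qquad\theta\sim\cN(0,I_\ell).
\end{equation}
Here $\theta$ is an affine function of the values at these points. The process $Z^\perp$ is centered Gaussian, is independent of $\theta$, and vanishes at these points. With $\Phi_i=\Phi(X_i)$, the covariance of $f(x)$ and $f(X_i)$ is $\Phi(x)^\top\Phi_i$. Reweighting by a function of the values $f(X_i)$ changes only the law of $\theta$.

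\begin{proof}[Proof of Lemma~\ref{lem:site}]
Apply \eqref{eq:dec} to $\Pi_{N_{t-1}}$ and the current batch. By the chain rule for $K$, a minimizer keeps the conditional law of $f$ given $\theta$. It remains to choose the law $\cN(m,L^2)$ of $\theta$, with $L$ symmetric and positive definite. Up to a constant, the objective is
\[
\sum_i\E\big[b(f(X_i))-Y_if(X_i)\big]+\tfrac12|m|^2+\tfrac12\operatorname{tr}L^2-\log\det L .
\]
It is strictly convex in $(m,L)$, as in \citet{CB}. Since $b$ dominates an affine function, the objective tends to infinity at infinity and at the boundary. Its unique stationary point is therefore the minimizer.

Differentiating in $m$ and in $L^2$, with Gaussian integration by parts, gives the stationarity equations
\[
m=\sum_i(Y_i-b_{1,i})\Phi_i,\qquad L^{-2}=I+\sum_ib_{2,i}\Phi_i\Phi_i^\top .
\]
They are equivalent to \eqref{eq:site}. Finally, the $i$th exponent in \eqref{eq:site} differs from $\varepsilon_iu_i-w_iu_i^2/2$ by $r_{1,i}u_i-r_{2,i}u_i^2/2$ plus a constant.
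\end{proof}

We use three published facts. Let $z,z'$ be independent $\cN(0,I_\ell)$ vectors.
\begin{itemize}
\item If $(1-\bar\kappa)I\preceq\nabla^2U\preceq(1+\bar\kappa)I$ with $\bar\kappa<1$, the Brenier map $T$ from $\cN(0,I)$ to the density proportional to $e^{-U}$ is Lipschitz and satisfies $(1+\bar\kappa)^{-1/2}I\preceq\nabla T\preceq(1-\bar\kappa)^{-1/2}I$ almost everywhere. This is the contraction theorem of \citet{Caf}, applied to $T$ and its inverse; see also \citet{CP}.
\item For Lipschitz $F$ and convex $\varphi$, \ $\E\varphi(F(z)-\E F(z))\le\E\varphi(\frac\pi2\nabla F(z)z')$. This is the Maurey--Pisier inequality \citep{Pisier}.
\item If $P\propto e^{-\Psi}\cN(0,I)$, then $K(P;\cN(0,I))\le\frac12\E_P|\nabla\Psi|^2$ \citep{Gross}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
Apply \eqref{eq:dec} to $\Gamma_N$. Under $P$, the density of $\theta$ is proportional to $\exp\{-|\theta|^2/2-\Psi(\theta)\}$, where
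\[
\nabla\Psi=\sum_i\psi_i'(u_i)\Phi_i,\qquad\pm\nabla^2\Psi\preceq\sum_i\kappa_i\Phi_i\Phi_i^\top .
\]
The last matrix has the same nonzero eigenvalues as $(G_N(X_i,X_l)\kappa_l)_{i,l}$. These are bounded by the largest absolute row sum, which is at most $\bar\kappa$. Since $\bar\kappa\le1/2$, the Brenier map satisfies $\|\nabla T-I\|\le\bar\kappa$.

Take $\theta=T(z)$, $Z_N=\Phi^\top z+Z^\perp$ and $R=\Phi^\top(T(z)-z-\E T(z))$. The Maurey--Pisier inequality gives
\[
\E\varphi(R)\le\E\varphi\big(\tfrac\pi2\Phi^\top(\nabla T(z)-I)z'\big).
\]
Given $z$, the argument on the right is a centered Gaussian process. Adding a suitable independent centered Gaussian process to it produces the law of $2\bar\kappa Z_N$. Jensen's inequality proves (i).

Integration by parts gives $\E_P\theta=-\E_P\nabla\Psi$, which is (ii). Since $|\psi_i'(u_i)|\le\rho_i+\kappa_i\|f-f_0\|_\infty$, we obtain
\[
\|\E_Pf-\mu_N^\circ\|_\infty\le A_N(\rho)+\bar\kappa M .
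\]
By (i), $[R]_N\le2\bar\kappa a$, and in particular $M<\infty$. This proves the second bound in (iii). It also gives $M\le3a+A_N(\rho)+M/2$, which is the first. Finally, $|\nabla\Psi|\le B_N(\rho)+\|f-f_0\|_\infty B_N(\kappa)$, so (iv) follows from the logarithmic Sobolev inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
We use induction over the update times. Let $I=\{i:N(i)=N\}$, and suppose that the bounds on $r_{1,i}$ and $r_{2,i}$ hold for all earlier observations. Consider the compact convex set
\[
\mathcal K=\big\{(e_i,\sigma_i^2)_{i\in I}:\ \sigma_i^2\ge0,\ e_i^2+\sigma_i^2\le s_i^2\big\}.
\]
A point of $\mathcal K$ determines $b_{1,i}$ and $b_{2,i}>0$, and hence a Gaussian measure $Q$ through the right side of \eqref{eq:site}. This $Q$ is a tilt of $\Gamma_N$ with $\rho=C_bs^2$ and $\kappa=C_bs$. By Lemma~\ref{lem:tilt}(iii) and \eqref{eq:stab},
\[
(\E_Qu_i^2)^{1/2}\le M\le6a_N+2C_bA_N(s^2)\le s_i\qquad(i\in I).
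\]
The continuous map sending the point to $(\E_Qu_i,\operatorname{Var}_Qu_i)_{i\in I}$ therefore takes $\mathcal K$ into itself. Brouwer's theorem gives a fixed point, and by Lemma~\ref{lem:site} the corresponding $Q$ is $\Pi_N$.
\end{proof}

\section{Proofs for Section \ref{sec:ref}}

\begin{proof}[Proof of Proposition~\ref{prop:ref}]
Fix $N\le J^\nu$. Write $h=h_N$ and $\vartheta=\alpha\wedge1$, and let $|z|$ denote distance on the torus. Define
\[
E(z)=v_N(1+|z|/h)^{-d-1},\qquad\bW_N=\sum_{i\le N}w_i\delta_{X_i}.
\]
Since $v_N=(Nh^d)^{-1}$, we have $N\int E\lesssim1$.

\smallskip\noindent\textbf{Step 1: The stationary kernel.}
We claim that every $g=g_{N,x}$ satisfies
\begin{equation}\label{eq:g}
|g(z)|\lesssim E(z),\qquad|g(z)-g(z')|\lesssim(|z-z'|/h)^\vartheta E(z)\quad\text{for }|z-z'|\le h .
\end{equation}
The Fourier coefficients of $g$ are $N^{-1}\mathfrak m(hj)$, where
\[
\mathfrak m(\omega)=\frac{\chi(\omega/(Jh))}{(h^2+|\omega|^2)^{\nu/2}+W(x)\chi(\omega/(Jh))}.
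\]
Recall that $Jh\ge1$ and $\nu>1$. For each multi-index $\iota$, uniformly in $h$, $J$ and $x$,
\[
|\partial^\iota(\mathfrak m-\mathfrak m(0))|\lesssim|\omega|^{1-|\iota|}\quad(|\omega|\le1),\qquad|\partial^\iota\mathfrak m|\lesssim|\omega|^{-\nu-|\iota|}\quad(|\omega|\ge1).
\]
Split $\mathfrak m-\mathfrak m(0)\chi$ into smooth pieces supported on $|\omega|\asymp2^l$, $l\in\mathbb Z$. By integration by parts, the inverse Fourier transform $\check{\mathfrak m}_l$ of the $l$th piece satisfies
\[
|\check{\mathfrak m}_l(z)|+2^{-l}|\nabla\check{\mathfrak m}_l(z)|\lesssim(2^l\wedge2^{-\nu l})\,2^{ld}\,(1+2^l|z|)^{-d-2}.
\]
Sum over $l$, using $\nu-d>\vartheta$. This shows that $\check{\mathfrak m}$ and its local $\vartheta$-H\"older seminorm are $O((1+|z|)^{-d-1})$. Poisson summation gives $g(z)=v_N\sum_{j\in\mathbb Z^d}\check{\mathfrak m}((z+j)/h)$, and \eqref{eq:g} follows. Also $g(0)\gtrsim v_N$, because all coefficients are nonnegative and those with $|j|\le1/h$ are $\gtrsim1/N$.

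\smallskip\noindent\textbf{Step 2: The design.}
Partition the torus into cubes of side $\asymp h$, and separately into cubes of side $\asymp h/\log N$. Note that $Nh^d$ is a positive power of $N$. By Bernstein's inequality and a union bound, the following hold with probability $1-O(N^{-3})$.
\begin{itemize}
\item For every $m\le N$, each large cube contains at most $C(mh^d+\log N)$ of the points $X_1,\dots,X_m$.
\item Each small cube $I$ satisfies $|\bW_N(I)-N\int_IW|\le N|I|/\log N$.
\end{itemize}
Let $\cD_n$ be the event that this holds for all $n\le N\le J^\nu$. Summing over the large cubes gives
\begin{equation}\label{eq:count}
\sup_x\sum_{i\le m}E(x-X_i)\lesssim m/N+v_N\log N\qquad(m\le N).
\end{equation}
Now suppose that $|u|\le U$, and that $|u(y)-u(y')|\le U(|y-y'|/h)^\vartheta$ for $|y-y'|\le h$. Then
\begin{equation}\label{eq:quad}
\int g_{N,x}(x-y)u(y)\,\bW_N(dy)=NW(x)\int g_{N,x}(x-y)u(y)\,dy+o(U).
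\end{equation}
Indeed, on a small cube the integrand oscillates by $O(U(\log N)^{-\vartheta}E(x-y))$. Hence $\bW_N(dy)$ can be replaced by $NW(y)dy$ at cost $o(U)$. Uniform continuity of $W$ gives $N\int E(x-y)|W(y)-W(x)|\,dy=o(1)$, which proves \eqref{eq:quad}.

\smallskip\noindent\textbf{Step 3: The kernel $G_N$.}
For a finite signed measure $\xi$, let
\[
u=G_N\xi=\int G_N(\cdot,y)\,\xi(dy),\qquad\Xi=\sup_x\int E(x-y)\,|\xi|(dy).
\]
By the Gaussian conditioning formula, $u$ is the unique solution of $u=k*(\xi-u\bW_N)$. Taking Fourier coefficients shows that, for every $x_0$,
\begin{equation}\label{eq:res}
u=g_{N,x_0}*\big(\xi-u\bW_N+NW(x_0)\,u\,dy\big).
\end{equation}
By \eqref{eq:g} and \eqref{eq:count}, $u$ satisfies the hypothesis of \eqref{eq:quad} with $U=C(\Xi+\|u\|_\infty)$. Evaluate \eqref{eq:res} at $x=x_0$ and apply \eqref{eq:quad}. This gives
\[
|u(x)-g_{N,x}*\xi(x)|\le o(1)\,(\Xi+\|u\|_\infty).
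\]
Since $|g_{N,x}*\xi|\lesssim\Xi$, we conclude for large $N$ that
\begin{equation}\label{eq:G}
\|G_N\xi\|_\infty\lesssim\Xi,\qquad G_N\xi(x)=g_{N,x}*\xi(x)+o(\Xi).
\end{equation}
Taking $\xi=\sum_{i\le m}\pm\delta_{X_i}$ gives $\sum_{i\le m}|G_N(x,X_i)|\lesssim m/N+v_N\log N$. Summation by parts proves (ii). Taking $\xi=\delta_y$ and $\xi=\zeta\,dy$ proves (iii), where we use $\int g_{N,x}=(1+NW(x))^{-1}$. The choice $\xi=\delta_y$ also gives
\begin{equation}\label{eq:mod}
|G_N(x,y)-G_N(x',y)|\lesssim v_N(|x-x'|/h)^\vartheta\qquad(|x-x'|\le h).
\end{equation}

\smallskip\noindent\textbf{Step 4: Bias.}
We have $\mu_N^\circ=G_N(f_0\bW_N+\sum_i\varepsilon_i\delta_{X_i})$. Let $F_N$ be obtained from $f_0$ by multiplying its $j$th Fourier coefficient by $\chi(2hj)$. Its frequencies are at most $1/h\le J$, so $F_N=k*\zeta_0$ with $\zeta_0=(1-\Delta/4\pi^2)^{\nu/2}F_N$. The $l$th Littlewood--Paley block of $f_0$ is $O(2^{-l\beta})$ in supremum norm, and $\beta<\nu$. Therefore
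\[
\|F_N-f_0\|_\infty\lesssim h^\beta,\qquad\|\zeta_0\|_\infty\lesssim h^{\beta-\nu}=Nh^\beta .
\]
By the uniqueness in Step 3, $F_N=G_N(\zeta_0\,dy+F_N\bW_N)$. Hence
\[
G_N(f_0\bW_N)-F_N=G_N\big((f_0-F_N)\bW_N-\zeta_0\,dy\big),
\]
which is $O(h^\beta)$ by \eqref{eq:G}. This proves (iv).

\smallskip\noindent\textbf{Step 5: Fluctuations.}
Given the design, the $\varepsilon_i$ are independent, centered and uniformly sub-exponential. On $\cD_n$ we have $|G_N|\lesssim v_N$ and $\sum_iG_N(x,X_i)^2\lesssim v_N$. Apply Bernstein's inequality on a grid of mesh $hN^{-2/\vartheta}$, which has polynomial size. With conditional probability $1-O(N^{-3})$,
\[
\Big|\sum_iG_N(x,X_i)\varepsilon_i\Big|\lesssim\sqrt{v_N\log N}\ \text{ on the grid},\qquad\sum_i|\varepsilon_i|\le N^2 .
\]
By \eqref{eq:mod}, the first bound extends to all $x$. Let $\cE_n$ be the part of $\cD_n$ on which this holds for all $n\le N\le J^\nu$. Finally, \eqref{eq:mod}, Dudley's entropy bound and Gaussian concentration give $[Z_N]_N\lesssim\sqrt{v_N\log N}$. Together with (iv), this proves (i).
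\end{proof}

\section{Proofs for Section \ref{sec:full}}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
The full posterior $P$ is the tilt with
\[
\psi_i^0(u)=b(f_0(X_i)+u)-b(f_0(X_i))-b'(f_0(X_i))u-\tfrac12w_iu^2 .
\]
Let $r=12e^6a$, which is at most one for small $c_0$. Let $\psi_i$ equal $\psi_i^0$ on $[-r,r]$, and extend it in $C^2$ with constant second derivative on each side. Then $\psi_i'(0)=0$ and $|\psi_i''|\le Ca$. For small $c_0$, Lemma~\ref{lem:tilt} applies to the resulting tilt $P_N$ and gives $M\le6a$. With $\Upsilon=\|f-f_0\|_\infty$, Markov's inequality yields
\[
P_N(\Upsilon>r/2)\le N^{-6}.
\]
The measures $P$ and $P_N$ agree conditionally on $\{\Upsilon\le r\}$. Writing $p=P(\Upsilon\le r)>0$, we get $P(r/2<\Upsilon\le r)\le N^{-6}p$ and $P(\Upsilon\le r/2)\ge p/2$.

The density of $P$ with respect to $\Pi_0$ is log-concave. By \citet{BL}, applied to $\theta$ in \eqref{eq:dec} and tensorized with the Gaussian Poincar\'e inequality for $Z^\perp$,
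\[
\operatorname{Var}_P\varphi\le\E_P\|D\varphi\|_{\bH}^2 .
\]
Here $\bH$ is the reproducing kernel Hilbert space of $k$, and $\|D\Upsilon\|_\bH^2\le\sup_xk(x,x)$. Take $\varphi=0\vee(2-2\Upsilon/r)\wedge1$. Then
\[
\tfrac12p(1-p)\le\operatorname{Var}_P\varphi\lesssim r^{-2}N^{-6}p .
\]
Since $a\ge1/N$, this gives $1-p\lesssim N^{-4}$, and the bound on $d_V$ follows.

Taking $\varphi=\Upsilon$ shows that $\operatorname{Var}_P\Upsilon\lesssim1$. Since $P(\Upsilon\le1)$ is bounded away from zero, $\E_P\Upsilon^2\lesssim1$. The bound on the means now follows from Cauchy--Schwarz.

Finally, $\psi_i'(u)-b_i'''u^2/2$ is $O(|u|^3)$ for $|u|\le r$ and $O(u^2)$ everywhere. Its expectation under $P_N$ is therefore $O(a^3+a^2N^{-3})=O(a^3)$.
\end{proof}

\section{Proofs for Section \ref{sec:main}}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $s_i=7a_{N(i)}$, which is at most one for small $c$. Let $N\le N_T$ be an update time. By \eqref{eq:AB}, $B_N(s^2)\lesssim S$ and $A_N(s^2)\lesssim a_NS$. Since $7a_Ns_i\le s_i^2$ for $i\le N$, also $A_N(s)\lesssim S$ and $a_NB_N(s)\lesssim S$.

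For small $c$, condition \eqref{eq:stab} holds with $N_*=0$. Lemma~\ref{lem:tilt}(iv) then gives $K(\Pi_N;\Gamma_N)^{1/2}\lesssim S$. Next, $a_N\one\le s$ on the first $N$ indices, so Proposition~\ref{prop:full} applies and $K(P_N;\Gamma_N)^{1/2}\lesssim a_NB_N(s)\lesssim S$. Pinsker's inequality completes the proof, because $S^2\ge Na_N^4\ge N^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on $\cE_n$, with $n$ so large that $(a_i)_{i\ge n}$ is decreasing and small. Take $s_i=7a_{i\vee n}$. For $i\le N$ and $N\ge n$, we have $s_i\le7a_N(N/i)^\gamma$. Since $2\gamma<1$, Proposition~\ref{prop:ref}(ii) and \eqref{eq:AB} give
\begin{equation}\label{eq:sums}
\sum_{i\le N}s_i^k\lesssim Na_N^k,\qquad A_N(s^k)\lesssim a_N^k,\qquad B_N(s^k)\lesssim\sqrt N\,a_N^k\qquad(k=0,1,2).
\end{equation}
For large $n$, condition \eqref{eq:stab} therefore holds with $N_*=0$ for every schedule with $N_1\ge n$. Proposition~\ref{prop:full} applies as well. For both $P=\Pi_N$ and $P=P_N$, Lemma~\ref{lem:tilt} yields
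\begin{equation}\label{eq:both}
M\le7a_N,\qquad\bar\kappa\lesssim a_N,\qquad[f-\mu_N^\circ-Z_N]_N\lesssim a_N^2,\qquad K(P;\Gamma_N)\lesssim Na_N^4 .
\end{equation}
By Markov's inequality, the third bound gives $\Pr(\|f-\mu_N^\circ-Z_N\|_\infty>Ca_N^2)\le N^{-2}\le a_N^2$. Hence $d_\infty(P,\Gamma_N)\lesssim a_N^2$. The triangle inequality, Pinsker's inequality and Proposition~\ref{prop:full} prove \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uq}]
Take $n=N_1$, so that $\Pr(\cE_n)\to1$. Here $a_N^2\asymp v_N\log N$. By Lemma~\ref{lem:tilt}(i) and \eqref{eq:both}, the variance of a continuous linear functional under $\Pi_N$ is $1+O(a_N)$ times its variance under $\Gamma_N$. In particular, $\sigma_N^2(x)\asymp v_N$ uniformly. Also $\|\mu_N-\mu_N^\circ\|_\infty\lesssim a_N^2$.

(i) For a separable centered Gaussian process $\mathsf X$ with unit variances, \citet[Corollary 2.1]{CCK} show that
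\[
\Pr\big(\big|\|\mathsf X\|_\infty-z\big|\le\epsilon\big)\le4\epsilon\,(1+\E\|\mathsf X\|_\infty)\qquad\text{for all }z .
\]
Apply this to $\mathsf X=(f-\mu_N)/\sigma_N$ under $\Pi_N$, with $\epsilon=Ca_N^2/\sqrt{v_N}$. By the bound on $d_\infty$, the two masses of the band differ by $O(a_N^3/v_N)=o(1)$.

(ii) By Proposition~\ref{prop:ref}(iv), $\mu_N(x)-f_0(x)=\sum_iG_N(x,X_i)\varepsilon_i+o(\sqrt{v_N})$. Given the design, the sum has variance at most $G_N(x,x)$, because
\[
G_N(x,x)=\|G_N(x,\cdot)\|_\bH^2+\sum_iw_iG_N(x,X_i)^2 .
\]
The third absolute moments of its terms add up to $O(v_N^2)=o(v_N^{3/2})$. Lindeberg's replacement argument gives the claim.

(iii) Now $a_N^2$ and $h_N^\beta$ are both $o(N^{-1/2})$. By Proposition~\ref{prop:ref}(iii)--(iv),
\[
\sqrt N\langle\zeta,\mu_N-f_0\rangle=N^{-1/2}\sum_i(\zeta/W)(X_i)\,\varepsilon_i+o_P(1),\qquad N\operatorname{Var}_{\Gamma_N}\langle\zeta,f\rangle\to V .
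\]
The central limit theorem completes the proof.
\end{proof}

\subsection{Exact accumulated error}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $n=N_1$ and $s_i=7a_{i\vee n}$. Since $\beta>\alpha$, we have $v_N=N^{-2\gamma}$.

\smallskip\noindent\textbf{Step 1: Second-order expansion.}
Work on $\cE_n$. Fix $i$ and write $x=X_i$, $m=N(i)$ and $e_m^\circ=\mu_m^\circ(x)-f_0(x)$. By \eqref{eq:both} and Lemma~\ref{lem:tilt}(i) at time $m$,
\[
e_i=e_m^\circ+O(a_m^2),\qquad\sigma_i^2=G_m(x,x)+O(a_m^3).
\]
For the online tilt, \eqref{eq:taylor} therefore gives
\[
\E_{\Pi_N}\psi_i'(u_i)=-r_{1,i}+r_{2,i}(\mu_N-f_0)(x)=\tfrac12b_i'''\big\{G_m(x,x)-(e_m^\circ)^2+2e_m^\circ e_N^\circ\big\}+O(s_i^3).
\]
For the tilt $P_N$, Proposition~\ref{prop:full} and \eqref{eq:both} give
\[
\E_{P_N}\psi_i'(u_i)=\tfrac12b_i'''\big\{G_N(x,x)+(e_N^\circ)^2\big\}+O(a_N^3).
\]
Subtracting and using Lemma~\ref{lem:tilt}(ii), we obtain, uniformly on $\cX$,
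\begin{equation}\label{eq:expansion}
\begin{gathered}
\mu_N-\bar f_N=-\frac12\sum_{i\le N}G_N(\cdot,X_i)\,b_i'''D_i+O\big(A_N(s^3)+N^{-2}\big),\\
D_i=G_{N(i)}(X_i,X_i)-G_N(X_i,X_i)-\big(\mu_{N(i)}^\circ-\mu_N^\circ\big)(X_i)^2 .
\end{gathered}
\end{equation}
This step does not use the condition on the largest batch. For a single batch, $D_i=0$ and the remainder is $O(a_N^3)$.

In general, choose $\gamma'\in(2\gamma,3\gamma\wedge1)$. Then $s_i^3\lesssim(i\vee n)^{-\gamma'}$, and Proposition~\ref{prop:ref}(ii) gives $A_N(s^3)\lesssim N^{-\gamma'}+n^{-\gamma'}v_N\log N$. To remove the logarithm, fix $\delta>0$ and treat the indices $i\le N^{\delta}$ separately. They contribute $O(v_N\sum_{i\le N^\delta}s_i^3)$ by the bound $|G_N|\lesssim v_N$, and also $O(N^{\delta-1}+n^{-\gamma'}v_N\log N)$ by (ii). These bounds need not be $o(v_N)$, so we integrate against $\zeta$ \emph{before} bounding the remainder. By Proposition~\ref{prop:ref}(iii),
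\[
\phi_i:=N\langle G_N(X_i,\cdot),\zeta\rangle=(\zeta/W)(X_i)+o(1)
\]
is bounded. The integrated remainder is thus $O(N^{-1}\sum_is_i^3+N^{-2})=O(N^{-\gamma'})$, and
\begin{equation}\label{eq:sumD}
\langle\zeta,\mu_N-\bar f_N\rangle=-\frac1{2N}\sum_{i\le N}\phi_ib_i'''D_i+o(v_N).
\end{equation}

\smallskip\noindent\textbf{Step 2: Concentration.}
Condition on a design in $\cD_n$. By Proposition~\ref{prop:ref}(iv), $(\mu_m^\circ-\mu_N^\circ)(X_i)=\Delta_i+O(h_m^\beta)$, where
\[
\Delta_i=\sum_{l\le N}c_{il}\varepsilon_l,\qquad c_{il}=G_m(X_i,X_l)\mathbf 1_{\{l\le m\}}-G_N(X_i,X_l),\qquad m=N(i).
\]
We have $|c_{il}|\lesssim v_m$, $\sum_l|c_{il}|\lesssim1$ and $h_m^\beta=o(\sqrt{v_m})$. Thus $\E|D_i|\lesssim v_i$. For $\delta\in(0,1)$, the indices $i\le\delta N$ contribute $O(\delta^{1-2\gamma}v_N)$ to \eqref{eq:sumD} in conditional mean.

Now fix $\delta$ and let $i,i'>\delta N$. In $D_i$ we may replace the squared difference by $\Delta_i^2$, with an error of mean $o(v_N)$. The $\varepsilon_l$ are independent with bounded fourth moments, so
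\[
|\operatorname{Cov}(\Delta_i^2,\Delta_{i'}^2)|\lesssim\Big(\sum_l|c_{il}c_{i'l}|\Big)^2\lesssim v_N^2 .
\]
If $|X_i-X_{i'}|\ge\sqrt{h_N}$, each $X_l$ is at distance at least $\sqrt{h_N}/2$ from one of the two points. By Proposition~\ref{prop:ref}(iii) and \eqref{eq:g}, one of $c_{il}$ and $c_{i'l}$ is then $o(v_N)$, so the covariance is $o(v_N^2)$. On $\cD_n$, the other pairs form a vanishing fraction of all pairs. By Chebyshev's inequality, $D_i$ may be replaced by its conditional mean for $i>\delta N$, with total error $o_P(v_N)$.

\smallskip\noindent\textbf{Step 3: The mean.}
Let $x=X_i$ and $m=N(i)\in[\delta N,N]$. Abbreviate $W=W(x)$, $g_m=g_{m,x}$ and $g_N=g_{N,x}$. Then
\[
\E\Delta_i^2=\int G_m(x,\cdot)^2\,d\bW_m-2\int G_m(x,\cdot)G_N(x,\cdot)\,d\bW_m+\int G_N(x,\cdot)^2\,d\bW_N .
\]
By Proposition~\ref{prop:ref}(ii)--(iii) and \eqref{eq:count}, replacing each $G$ by the corresponding $g$ costs $o(v_N)$. Applying \eqref{eq:quad} at times $m$ and $N$ gives
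\[
\E\Delta_i^2=mW\int(g_m-g_N)^2+(N-m)W\int g_N^2+o(v_N).
\]
Also $G_m(x,x)-G_N(x,x)=g_m(0)-g_N(0)+o(v_N)$. Put $y_j=mW\lambda_j$ and $z_j=NW\lambda_j$. Parseval's identity and simplification of each Fourier term yield
\[
\E D_i=D(m,x)+o(v_N),\qquad D(m,x)=\sum_j\frac{\lambda_j\,(z_j-y_j)^2}{(1+y_j)^2(1+z_j)^2}.
\]
From this formula, $0\le D(m,x)\lesssim v_m$ and $|\partial_mD(m,x)|\lesssim v_m/m$. Moreover,
\[
\int_0^ND(m,x)\,dm=W(x)^{-1}\sum_jH\big(NW(x)\lambda_j\big).
\]
Since $N(i)-i=o(N)$, we may replace $D(N(i),X_i)$ by $D(i,X_i)$. The resulting terms in \eqref{eq:sumD}, with $\phi_i$ replaced by $(\zeta/W)(X_i)$, are independent and of size $O(v_N)$. Apply the law of large numbers, use $p_X/W=1/b''(f_0)$, and let $\delta\to0$. This proves \eqref{eq:exact}.

\smallskip\noindent\textbf{Step 4: Total variation.}
Take $\zeta=b'''(f_0)$, and set $T=\sqrt N\langle\zeta,f-\bar f_N\rangle$ and $\theta_N=\E_{\Pi_N}T$. By \eqref{eq:exact}, $|\theta_N|\ge c\sqrt Nv_N$ with probability tending to one. Let $\varsigma^2=N\operatorname{Var}\langle\zeta,Z_N\rangle=O(1)$.

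By Lemma~\ref{lem:tilt}(i), under $\Pi_N$ the variable $T$ is within $O(a_N)$ in $L^2$ of a $\cN(\theta_N,\varsigma^2)$ variable. Under $P_N$, it is within $O(a_N)$ of a $\cN(0,\varsigma^2)$ variable. Test with the standard normal distribution function $\mathsf F$, which is Lipschitz with values in $[0,1]$. This gives
\[
d_V\big(\Pi_N,\full\big)\ge\big|\mathsf F\big(\theta_N/\sqrt{1+\varsigma^2}\big)-\tfrac12\big|-O(a_N).
\]
The lower bound follows because $a_N=o(1\wedge\sqrt Nv_N)$. If $\alpha<d/2$, then $|\theta_N|\to\infty$. By Chebyshev's inequality, the set $\{|T|\le|\theta_N|/2\}$ then has mass tending to zero under $\Pi_N$ and to one under $\full$.
\end{proof}

\subsection{Removing the first batch}

Throughout this subsection $b$ is logistic. The assumption on $f_0$ reads $|f_0|\le\log19$.

\begin{lemma}\label{lem:secant}
If $|u_0|\le\log19$ and $u\ne u_0$, then $2\{b'(u)-b'(u_0)\}/(u-u_0)>b''(u)$.
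\end{lemma}

\begin{proof}
With $z=u-u_0$, direct calculation gives
\[
\frac{b'(u)-b'(u_0)}{b''(u)}=\sinh z+\tanh(u_0/2)(\cosh z-1),
\]
and $|\tanh(u_0/2)|\le0.9$. It therefore suffices to show that
\[
\varphi(z)=0.05e^z-0.95e^{-z}+0.9-z/2>0\qquad(z>0).
\]
We have $\varphi(0)=0$ and $\varphi'(0)>0$, and the critical points are given by $e^z=5\pm\sqrt6$. The value at the local minimum is $0.9+\sqrt6/10-\frac12\log(5+\sqrt6)>0.14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cold}]
All variances are at most $\sup_xk(x,x)\lesssim1$, and $b''(u)\le e^{-|u|}$. Hence $r_{1,i}$ and $r_{2,i}$ are bounded. After enlarging $C_b$, we have for all $i$
\[
|r_{1,i}|\le C_b(\eta_i\wedge1)^2,\qquad|r_{2,i}|\le C_b(\eta_i\wedge1).
\]

\smallskip\noindent\textbf{Step 1: A potential.}
Fix a large $n\le J^\nu$, and let $F=F_n$ be the approximation of $f_0$ from Step 4 of the proof of Proposition~\ref{prop:ref}. Let $\tau_i=\sigma_{i-1}^2(X_i)$ be the variance before the $i$th update. We claim that
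\begin{equation}\label{eq:two}
\|F\|_\bH^2+n\|F-f_0\|_\infty^2\lesssim na_n^2,\qquad\E\sum_{i\le n}b_{2,i}\tau_i\lesssim na_n^2 .
\end{equation}
The first bound follows from $\|F\|_\bH^2\lesssim\sum_{2^l\lesssim1/h_n}2^{l(\nu-2\beta)}\lesssim n^{1-2\gamma}\log n$.

For the second, $b_{2,i}\tau_i\lesssim\log(1+b_{2,i}\tau_i)$, and these logarithms add up to a log-determinant. Let $k_x=k(x,\cdot)$. Since $b_{2,i}\le1$, monotonicity and concavity of $\log\det$ give
\[
\E\sum_{i\le n}b_{2,i}\tau_i\lesssim\E\log\det\Big(I+\sum_{i\le n}k_{X_i}\otimes k_{X_i}\Big)\le\sum_j\log(1+Cn\lambda_j)\lesssim nv_n .
\]

Define $\|u\|_i^2=\|u\|_\bH^2+\sum_{l\le i}b_{2,l}u(X_l)^2$ and $V_i=\|\mu_i-F\|_i^2$. Put $g_i=Y_i-b_{1,i}\in[-1,1]$. By Lemma~\ref{lem:site}, $\mu_i-\mu_{i-1}$ is $g_i$ times the representer of evaluation at $X_i$ for the norm $\|\cdot\|_{i-1}$. With $\omega_i=(f_0-F)(X_i)$, expanding the square gives
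\begin{align*}
V_i-V_{i-1}&=b_{2,i}(e_i+\omega_i)^2+2g_i(e_i+\omega_i)-g_i^2\tau_i\\
&\le\varphi_i+2\omega_i(\varepsilon_i+r_{1,i})+\omega_i^2,\qquad\text{where }\varphi_i=b_{2,i}e_i^2+2g_ie_i .
\end{align*}

\smallskip\noindent\textbf{Step 2: Drift.}
We show that
\begin{equation}\label{eq:drift}
\E\big[\varphi_i+c(\eta_i\wedge1)^2\big]\le C\,\E[b_{2,i}\tau_i].
\end{equation}
Condition on the past and on $X_i$. Let $u=\mu_{i-1}(X_i)$ and $e=u-f_0(X_i)$. Then $e_i=e+g_i\tau_i$ and $\sigma_i^2\le\tau_i\lesssim1$. Let $L$ be a large constant.

Suppose first that $e>L$. For large $L$, we have $\varphi_i\le1$ when $Y_i=1$, and $\varphi_i\le1-L/2$ when $Y_i=0$. The latter has probability at least $1/20$, so the conditional mean of $\varphi_i$ is at most $-1$. The case $e<-L$ is symmetric.

Suppose next that $|e|\le L$. Then $b_{2,i}\gtrsim1$, so $\tau_i\lesssim b_{2,i}\tau_i$. Moreover,
\[
\varphi_i=b''(u)e^2+2(Y_i-b'(u))e+O(\tau_i),\qquad\eta_i^2\le2e^2+O(\tau_i).
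\]
The first two terms of $\varphi_i$ have conditional mean $b''(u)e^2-2\{b'(u)-b'(f_0(X_i))\}e$. By Lemma~\ref{lem:secant} and compactness, this is at most $-c'e^2$ for some $c'>0$. This proves \eqref{eq:drift}.

Now $\E\omega_i\varepsilon_i=0$, and $2|\omega_ir_{1,i}|\le\frac c2(\eta_i\wedge1)^2$ for large $n$. Sum over $i\le n$, and use $V_n\ge0$, $V_0=\|F\|_\bH^2$ and \eqref{eq:two}. We get $\E\sum_{i\le n}(\eta_i\wedge1)^2\lesssim na_n^2$. By Markov's inequality, with probability at least $1-\delta/2$,
\[
\sum_{i\le n}(\eta_i\wedge1)^2\le\Lambda:=Cna_n^2/\delta .
\]

\smallskip\noindent\textbf{Step 3: Entering the stable regime.}
Intersect this event with $\cE_n$. For large $n$, the intersection has probability at least $1-\delta$. Put $\epsilon=\Lambda a_n^2$, which tends to zero as $n\to\infty$ because $\gamma>1/4$. Define
\[
s_i=\eta_i\wedge1\quad(i\le n),\qquad s_i=7a_i+4C_b\Lambda a_i^2\quad(i>n).
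\]
Let $N>n$. The indices $i\le n$ contribute at most $\Lambda a_N^2$ to $A_N(s^2)$, since $|G_N|\le a_N^2$. Using $s_i\le\sqrt\epsilon+s_i^2/\sqrt\epsilon$ and $A_N(\one)\lesssim1$, they contribute $O(\sqrt\epsilon)$ to $A_N(s)$.

For $i>n$, we have $s_i\lesssim a_i+\Lambda a_i^2$ and $s_i^2\lesssim(1+\epsilon\Lambda)a_i^2$. By \eqref{eq:sums},
\[
A_N(s)\lesssim\sqrt\epsilon+\epsilon+a_n,\qquad A_N(s^2)\le\Lambda a_N^2+C(1+\epsilon\Lambda)a_N^2 .
\]
Hence \eqref{eq:stab} holds with $N_*=n$ once $n$ is large.

Fix such an $n$. Then $s_i\le C_\delta a_{i\vee n}$ for all $i$, so \eqref{eq:sums} holds for this envelope with constants depending on $\delta$. The rest of the proof of Theorem~\ref{thm:main} applies with these constants.
\end{proof}

\end{document}
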